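\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\title{On finite weight and the structure of stable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Fact}[Theorem]{Fact}

\newcommand{\Z}{\mathbb Z}
\newcommand{\ind}{\mathrel{\downarrow}}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\rk}{rk}

\begin{document}
\maketitle

\begin{abstract}
We prove that every group definable in a strongly stable theory has a finite definable subnormal series with abelian or simple quotients, as Baudisch showed for superstable groups. The infinite simple quotients have semiregular generic types. We also prove that a stable group of finite dp-rank has finite $U$-rank modulo a definable nilpotent normal subgroup, and has finite Morley rank if it is simple. The main tool is an indecomposability theorem in which a dimension is constructed from finiteness of weight alone.
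\end{abstract}

\section{Introduction and preliminaries}

The {\em strongly stable} theories are the stable theories in which all types of finite tuples have finite weight. They form the stable part of Shelah's strongly dependent theories (\cite{Shelah}, \cite{Adler}), and include the superstable ones. Pillay \cite{Pillay-weight} showed, by a computation with bases, that the generic type of a nonabelian free group has infinite weight. This raises the general question of what finiteness of weight says about a group.

For superstable groups there is a structure theory, due to Berline and Lascar \cite{BL} and Baudisch \cite{Baudisch}. It rests on $U$-rank and the resulting chain condition, and neither survives in strongly stable theories. For example the direct sum $G$ of countably many copies of $\Z_{(2)}$ is strongly stable, each of the groups $2^{n}G$ has infinite index in the preceding one, and a generic $g$ is interdefinable with the nongeneric $2g$.

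We show here that the main conclusions of the superstable theory hold nevertheless. {\em A strongly stable group has a finite definable subnormal series whose quotients are abelian or simple} (Theorem \ref{series}). In an infinite simple quotient $S$ the generic type is domination-equivalent to a power $r^{(w)}$ of a regular type, and $S=C^{2w}$ for every nontrivial conjugacy class $C$ (Theorem \ref{simple}). We deduce that no acylindrically hyperbolic group is strongly stable, that a residually finite strongly stable group is virtually solvable, and that an infinite saturated strongly stable group has an infinite abelian subgroup (Corollary \ref{cor}). When the weights are bounded we get more. {\em A stable group of finite dp-rank is nilpotent-by-(finite $U$-rank), and a simple one has finite Morley rank} (Theorem \ref{dp}). So the Cherlin--Zilber conjecture is equivalent to its extension to stable groups of finite dp-rank.

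The closest earlier results concern either fields or a narrower class of theories. Krupi\'nski and Pillay \cite{KP} proved that strongly stable fields are perfect. That the infinite ones are algebraically closed was proved by Halevi and Palac\'{\i}n \cite{HP} in finite dp-rank, and recently by Johnson and Ye \cite{JY} in general. Palac\'{\i}n and Shelah \cite{PS} obtained series with semiregular quotients for groups in {\em flat} theories, a subclass of the strongly stable theories in which the superstable chain condition still holds.

Several ideas below are borrowed. The iteration in Lemma \ref{descent} is modelled on \cite[Proposition 2.3]{KP}, its generalization in \cite{JY}, and Hyttinen's construction of types of weight $1$ \cite{Hyttinen}. Recovering a group element from a Morley sequence in a translated type, as in Lemma \ref{decode}(i), goes back to Hrushovski's work on internality \cite{Hrushovski}, and is used for fields in \cite{JY}. What we add is a way of turning these into a bound on weights, and the bound into a regular type.

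The rest of this section fixes conventions and collects what we need about stable groups. The results are stated and proved in section 2.

\subsection{Stability}

We work in ${\bar M}={\bar M}^{eq}$, a very saturated model of a stable theory $T$, and use forking calculus as in \cite{Pillay-book}. The letters $A,B,\ldots$ usually denote sets of cardinality less than the degree of saturation, and $a\ind_{B}c$ means that $a$ and $c$ are independent over $B$. For a stationary type $q$ we write $q|B$ for its nonforking extension over $B$.

Strong stability will be used in the following form: {\em no finite tuple forks over a set $B$ with every member of an infinite $B$-independent set.} This is unaffected by naming parameters. A type-definable set has {\em finite dp-rank} if there is a finite bound on the size of a $B$-independent set with each of whose members an element of the set forks over $B$, the bound being independent of $B$. For stable $T$ this agrees with the usual definition \cite{Adler}. A stable structure of finite dp-rank is strongly stable, by subadditivity of weight.

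\subsection{Stable groups}

Even for results on definable groups we will need type-definable ones. So, unless we say ``abstract", {\em groups and subgroups are type-definable}, in finitely many variables, and actions are relatively definable. A {\em quotient} of $G$ is a group $G/K$ with $K$ normal and relatively definable in $G$. ``Simple" means simple as an abstract group. The following can be found in \cite[Chapter 5]{Poizat} and \cite[Chapter 1]{Pillay-book}.

\begin{Fact}\label{groups}
(i) Any group $G$ is a subgroup of a definable group $\tilde G$, and any subgroup of $\tilde G$ is an intersection of definable subgroups.
\newline
(ii) An intersection of uniformly relatively definable subgroups of $G$ equals a finite subintersection. Hence an arbitrary intersection of subgroups equals a subintersection of size at most $|T|$.
\newline
(iii) If $G$ is defined over $B$, $a\in G$, and $g$ is generic over $Ba$, then $g^{-1}$, $ag$ and $ga$ are generic over $Ba$. A connected group has a unique generic type, which is stationary.
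\end{Fact}

Here are some consequences which we use without comment. The pointwise stabilizer of any set, under an action of $G$, is that of a finite subset. So centralizers and centres are relatively definable. So is the {\em core} of a relatively definable subgroup, that is, the intersection of its conjugates. Any subset of $G$ lies in a smallest subgroup, its {\em hull}. If an intersection of subgroups lies in a definable set, then so does a finite subintersection. By Zorn's lemma, therefore, an infinite group has a minimal infinite subgroup, and a nontrivial group on which $H$ acts by automorphisms has a minimal nontrivial $H$-invariant subgroup.

\begin{Definition}
Let $H$ act on $N$ by automorphisms, written $x\mapsto x^{c}$. We call $N$ {\em $H$-irreducible} if it is infinite and its only $H$-invariant subgroups are $1$ and $N$.
\end{Definition}

Such an $N$ is connected. When discussing it we assume that $N$, $H$ and the action are defined over $\emptyset$, and use the following terminology.

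\begin{Definition}
A finite tuple $b$ is {\em small} over $B$ if for every $C\supseteq B$, every element of $N$ which is generic over $C$ is generic over $Cb$. Otherwise $b$ is {\em large} over $B$. The same words apply to $\tp(b/B)$.
\end{Definition}

In other words the small types are those to which the generic of $N$ is foreign.

\begin{Fact}\label{small}
(i) A tuple algebraic over $B$ is small over $B$. A generic of $N$ over $B$ is large over $B$.
\newline
(ii) If $b$ is small over $B$, it is small over any $C\supseteq B$. If also $b'$ is small over $Bb$, then $bb'$ and $b'$ are small over $B$.
\newline
(iii) If $b$ is large over $B$ and $b\ind_{B}C$, then $b$ is large over $BC$.
\end{Fact}
\noindent
{\em Explanation.} Only (iii) needs an argument. Take $D\supseteq B$ and $g$ generic over $D$ but not over $Db$. We can assume $Dg\ind_{Bb}C$. Then $Dgb\ind_{B}C$, so $g$ is generic over $DC$. It is not generic over $DCb$.

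\vspace{2mm}
\noindent
If $b$ is large over $A$ and small over $Ae_{1}\ldots e_{k}$, then for some $i$ it is large over $B=\acl(Ae_{1}\ldots e_{i-1})$ and small over $Be_{i}$. We refer to this as {\em passing to the critical index}. This observation, and parts (ii) and (iii) of Fact \ref{small}, also hold with ``algebraic" and ``nonalgebraic" in place of ``small" and ``large".

\section{Main results}

From now on $T$ is strongly stable. We first study an $H$-irreducible group $N$, and then apply the results to minimal normal subgroups. Finiteness of weight enters through the next lemma, in which ``small" can have the meaning just defined, or can mean ``algebraic".

\begin{Lemma}\label{descent}
Let $\mathcal P$ be a nonempty automorphism-invariant class of pairs $(a,A)$, with $a$ a finite tuple. Then for some $(a,A)\in{\mathcal P}$ there do not exist $B\supseteq A$, $x$ and $z$ such that $(x,B)\in{\mathcal P}$, $x\ind_{B}z$, $z$ is large over $B$, and $xz$ is small over $Ba$.
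\end{Lemma}
\begin{proof}
Suppose otherwise, and start with $(x_{0},B_{0})\in{\mathcal P}$. Given $(x_{n},B_{n})$, choose $B_{n+1},x_{n+1},z_{n+1}$ as in the statement, and independent from $z_{1},\ldots,z_{n}$ over $B_{n}x_{n}$. By induction $\{z_{1},\ldots,z_{n},x_{n}\}$ is $B_{n}$-independent, and $z_{1}\ldots z_{n}$ is independent from $B_{n+1}x_{n+1}z_{n+1}$ over $B_{n}$. Put $B=\bigcup_{n}B_{n}$. Then $z_{1}\ldots z_{n}\ind_{B_{n}}B$ for each $n$, so the $z_{n}$ are $B$-independent and large over $B$. They are all small over $Bx_{0}$. By Fact \ref{small}(iii), $x_{0}$ forks with each of them over $B$, a contradiction.
\end{proof}

The second lemma says that multiplying by a nongeneric element cannot completely hide $x$, and for a suitable large $x$ hides only something small.

\begin{Lemma}\label{decode}
Let $N$ be $H$-irreducible, $A=\acl(A)$, and $t=\tp(a,y/A)$, where $y\in N$ is not generic over $Aa$. (The tuple $a$ may be empty.)
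\newline
(i) There is a sequence $\bar c=(c_{i}:i<\omega)$ in $H$ such that, if $x\in N$ and $((a_{i},y_{i}):i<\omega)$ is a Morley sequence in $t$ over $A\bar cx$, then $x$ is definable over $A\bar c$ together with the pairs $(a_{i},x^{c_{i}}y_{i})$.
\newline
(ii) Let $Y$ be a large type over $A$ of an element of $N$. Then there are $B=\acl(B)\supseteq A$, $c\in H\cap B$ and $x_{0}$ realizing $Y$, such that $x=x_{0}^{c}$ is large over $B$, but is small over $B\cup\{a,xy\}$ whenever $(a,y)$ realizes $t|Bx$.
\end{Lemma}
\begin{proof}
(i) Let $\mathbf t$ be the global nonforking extension of $t$. Let $N$ act on such types by left translation in the variable $y$. As $\mathbf t$ is definable, its stabilizer $\Sigma$ is a type-definable subgroup of $N$. It is proper: otherwise, for $g$ generic over $Aay$, the pair $(a,gy)$ would realize $t$, although $gy$ is generic over $Aa$. So the $H$-invariant subgroup $\{n:n^{c}\in\Sigma\mbox{ for all }c\in H\}$ is trivial, and finitely many elements $c$ suffice to make it so. Let $\bar c$ list each of these infinitely often.

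For each such $c$, the pairs $(a_{i},x^{c}y_{i})$ with $c_{i}=c$ form a Morley sequence over $A\bar cx$ whose average type is $x^{c}\cdot{\mathbf t}$. So an automorphism $\sigma$ which fixes $A\bar c$ and all the pairs satisfies $\sigma(x)^{c}\cdot{\mathbf t}=x^{c}\cdot{\mathbf t}$. Thus $(x^{-1}\sigma(x))^{c}\in\Sigma$ for each of our elements $c$, and $\sigma(x)=x$.

(ii) Apply (i) to a realization $x_{0}$ of $Y|A\bar c$. It is large over $A\bar c$, and definable over $A\bar c$ and finitely many of the pairs $e_{i}=(a_{i},x_{0}^{c_{i}}y_{i})$. Pass to the critical index $i$, and let $B=\acl(A\bar ce_{0}\ldots e_{i-1})$ and $c=c_{i}$. Since $(a_{i},y_{i})$ realizes $t|Bx$, these are as required.
\end{proof}

\begin{Proposition}\label{regular}
Let $N$ be $H$-irreducible, and let $Y$ be a large type over $A$ of an element of $N$.
\newline
(i) There are $A'\supseteq A$ and $m$ such that each element of $N$ is definable over $A'$ together with $m$ realizations of $Y$.
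\newline
(ii) There are $B\supseteq A$ and $B$-independent $x_{1},\ldots,x_{k}$, each the image of a realization of $Y$ under an element of $H\cap B$, such that $y=x_{k}\cdots x_{1}$ is generic over $B$, and each $x_{i}$ is large over $B$ and small over $By$.
\newline
(iii) $Y$ has a large stationary extension all of whose forking extensions are small.
\end{Proposition}
\begin{proof}
(i) Take $a$ realizing $Y$, $C=\acl(C)\supseteq A$, and $y$ generic over $C$ but not over $Ca$. Apply Lemma \ref{decode}(i) to $\tp(a,y/C)$, with $x$ generic over $C\bar c$. The elements $u_{i}=x^{c_{i}}y_{i}$ are independent generics over $C\bar cx$, so $x$ is generic over $A'=C\bar c\bar u$. Also $x$ is definable over $A'$ and finitely many of the $a_{i}$. This suffices, as any element of $N$ is a product of two realizations of $\tp(x/A')$.

\vspace{2mm}
\noindent
(ii) We first find a bound for $k$ which does not depend on $Y$.

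\vspace{2mm}
\noindent
{\em Claim I.} There is a large type $X$ in $N$, over some $A_{0}$, such that for no $B\supseteq A_{0}$ does a realization of $X$ fork over $B$ with each of two independent generics of $N$ over $B$.
\newline
{\em Proof.} Apply Lemma \ref{descent} to the class of all $(a,A_{0})$ with $a\in N$ large over $A_{0}$, and let $X=\tp(a/A_{0})$ for the resulting pair. Suppose that $a$ forks over $B\supseteq A_{0}$ with each of the independent generics $g,g'$. We may assume $B=\acl(B)$. Apply Lemma \ref{decode}(ii) to $\tp(a,g/B)$ and the generic type over $B$, obtaining a set $C\supseteq B$ and an element $x$. Obtain $C'$ and $x'$ from $\tp(a,g'/B)$ in the same way. We may assume that $Cx$, $C'x'$ and $(a,g,g')$ are $B$-independent.

Put $u=xg$, $u'=x'g'$ and $D=C\cup C'\cup\{u,u'\}$. Then $u,u'$ are independent generics over $C\cup C'\cup\{x,x'\}$. Hence $x$ and $x'$ are independent over $D$, and each is large over $D$. But $x$ is small over $Cau$ and $x'$ is small over $C'au'$, so both are small over $Da$. This contradicts the choice of $(a,A_{0})$, and proves Claim I.

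\vspace{2mm}
\noindent
Let $A_{1}\supseteq A_{0}$ and $m$ be given by (i) for the type $X$.

\vspace{2mm}
\noindent
{\em Claim II.} Suppose $B\supseteq A_{1}$, $y\in N$, and $x_{1},\ldots,x_{k}$ are $B$-independent, large over $B$, and small over $By$. Then $k\leq m$.
\newline
{\em Proof.} Choose $C_{i}\supseteq B$ and $g_{i}$ generic over $C_{i}$ but not over $C_{i}x_{i}$, in such a way that the triples $(C_{i},g_{i},x_{i})$ are $B$-independent. The $g_{i}$ are then independent generics over $C=\bigcup_{i}C_{i}$. As $x_{i}$ is small over $Cy$, $g_{i}$ is not generic over $Cy$. So by (i) there are realizations $a_{1},\ldots,a_{m}$ of $X$ such that every $g_{i}$ forks with $(a_{1},\ldots,a_{m})$ over $C$.

We show by induction on $m$ that this configuration, over any $C\supseteq A_{0}$, forces $k\leq m$. The case $m=0$ is clear. Let $J$ be maximal such that $g_{J}=(g_{j}:j\in J)$ is independent from $a_{1}$ over $C$. The remaining $g_{i}$ are independent generics over $Cg_{J}$, and each forks with $a_{1}$ over $Cg_{J}$. By Claim I there is at most one of them. The $g_{j}$ with $j\in J$ are independent generics over $Ca_{1}$, each forking with $(a_{2},\ldots,a_{m})$ over $Ca_{1}$. So $|J|\leq m-1$, proving Claim II.

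\vspace{2mm}
\noindent
Now start with $B=\acl(AA_{1})$, $k=0$ and $y=1$. Suppose we have $B=\acl(B)$ and $x_{1},\ldots,x_{k}$ as in (ii), except that $y$ is not generic over $B$. Apply Lemma \ref{decode}(ii) to $\tp(y/B)$ and a nonforking extension of $Y$ over $B$. We get $B'$ and $x$, and may assume $B'x\ind_{B}(x_{1},\ldots,x_{k})$. Then $x_{1},\ldots,x_{k},x$ are independent and large over $B'$. Over $B'\cup\{xy\}$ the element $x$ is small, hence so is $y$, and hence so are the $x_{i}$. So we can continue with $B'$ and $x_{k+1}=x$. By Claim II the process stops with $k\leq m$, and then $y$ is generic.

\vspace{2mm}
\noindent
(iii) Identify types with their sets of realizations. Say that $\bar c\in H^{m}$ {\em works} for a complete type $Y'$ in $N$, over $B$, if $(Y')^{c_{1}}\cdots(Y')^{c_{m}}$ contains some, equivalently every, generic over $B\bar c$. If some $\bar c$ works, then $Y'$ is large, by Fact \ref{small}. Conversely if $Y'$ is large then some $\bar c$ works, by (ii) and the bound $k\leq m$; extra factors do no harm, by Fact \ref{groups}(iii). Since the generic type is definable, the set of $\bar c$ which work for $Y'$ is type-definable.

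Given an increasing chain of large types in $N$, compactness yields one $\bar c$ which works for all of them. By compactness again it works for their union, which is therefore large. So if (iii) failed we could build a chain of large extensions of $Y$ of length $|T|^{+}$, forking at each successor step. This is impossible in a stable theory.
\end{proof}

Fix a type $r$ as in (iii), and name its domain as well as the parameters given by (i) for $r$. Then $N\subseteq\dcl(R)$, where $R$ is the set of realizations of $r$. An element $x$ of $R$ is small over $B$ just if it forks with $B$. If $x$ realizes $r|B$ and $b$ is small over $B$, then $x\ind_{B}b$, since otherwise $x$ would be small over $Bb$, and so over $B$. In particular $r$ is orthogonal to its forking extensions: it is {\em regular}.

We now have the usual notion of $r$-weight (see \cite[Chapter 7]{Pillay-book}). As $T$ need not be superstable, we check the properties we use. Over any $B$, forking gives a pregeometry on $R$, whose independent sets are the Morley sequences in $r$ over $B$. Let $\rk(\bar x/B)$ be the rank of a finite tuple $\bar x$ in this pregeometry. If $b\in\acl(B\bar x)$, put
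$$\dim(b/B)=\rk(\bar x/B)-\rk(\bar x/Bb).$$
Adjoining $\bar x'$ to $\bar x$ adds $\rk(\bar x'/B\bar x)$ to both terms, so this does not depend on $\bar x$. Whenever the dimensions are defined, we have:

\vspace{2mm}
\noindent
(a) $\dim(bb'/B)=\dim(b/Bb')+\dim(b'/B)$.
\newline
(b) If $C\supseteq B$ then $\dim(b/C)\leq\dim(b/B)$, with equality if $b\ind_{B}C$.
\newline
(c) $\dim(b/B)=0$ if and only if $b$ is small over $B$.

\vspace{2mm}
\noindent
Here (a) is immediate, and (b) follows on choosing $\bar x\ind_{Bb}C$. If $b$ is small then a basis of $\bar x$ over $B$ stays independent over $Bb$, so $\dim(b/B)=0$. Conversely if $\dim(b/B)=0$, a basis $\bar x'$ of $\bar x$ over $Bb$ is also a basis over $B$. Then $b$ is small over $B\bar x'$ and $b\ind_{B}\bar x'$, so $b$ is small over $B$.

Let $L$ be a group defined over $B$ and contained in $\acl(B\cup R)$. Translating by an independent generic and using (a) and (b), one sees exactly as for $U$-rank that all generics of $L$ have the same dimension $\dim L$, that no element of $L$ has greater dimension, and that $\dim L=\dim K+\dim L/K$ for any quotient $L/K$.

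We can now state our substitute for the indecomposability theorems of Zilber and of Berline and Lascar.

\begin{Theorem}\label{indec}
Let $N$ be $H$-irreducible, with generic type $p$ of weight $w$. Then $N$ is internal to a regular type $r$, and, with the notation above:
\newline
(i) $p$ is domination-equivalent to $r^{(w)}$, and $y\in N$ is generic over $B$ if and only if $\dim(y/B)=w$.
\newline
(ii) For any large type $Y$ in $N$ there are $c_{1},\ldots,c_{w}\in H$ such that every element of $N$ is a product of two elements of $Y^{c_{1}}\cdots Y^{c_{w}}$.
\end{Theorem}
\begin{proof}
(i) Suppose $y$ is not generic over $B=\acl(B)$. By Lemma \ref{decode}(ii) there are $B'\supseteq B$ and $x\in N$ with $y\ind_{B}B'x$, such that $x$ is large over $B'$ and small over $B'\cup\{x\cdot y\}$. Then
$$\dim N\geq\dim(x\cdot y/B')=\dim((x,y)/B')=\dim(x/B')+\dim(y/B)>\dim(y/B).$$
So the generics are exactly the elements of dimension $\dim N$.

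Let $g$ be generic, with $g\in\dcl(\bar x)$ for $\bar x$ from $R$. Let $C$ be a basis of $\bar x$ over $g$, and extend it by $\bar x'$ to a basis of $\bar x$ over $\emptyset$. Then $g$ is generic over $C$, and $\bar x'$ is a Morley sequence in $r$ over $C$ of length $\dim N$. Each of $g,\bar x'$ is small over $C$ together with the other. So $\dim(g/D)=\rk(\bar x'/D)$ for every $D\supseteq C$, and $g\ind_{C}D$ if and only if $\bar x'\ind_{C}D$. This gives the domination-equivalence, and shows that $\dim N=w$.

(ii) In Proposition \ref{regular}(ii) we have $k\leq\dim((x_{1},\ldots,x_{k})/B)=\dim(y/B)=w$. So some $Y^{c_{1}}\cdots Y^{c_{w}}$ contains all generics over $B$, and every element of $N$ is a product of two of these.
\end{proof}

To deal with arbitrary groups we need something to replace induction on $U$-rank. For groups $Q$ and $G$, write $Q\prec G$ if there are a set $B$ over which both are defined, $a\in G$, a generic $x$ of $Q$ over $B$, and $z\notin\acl(B)$, such that $x\ind_{B}z$ and $x,z\in\acl(Ba)$. By taking nonforking extensions we can enlarge $B$ at will. If $G'$ is a subgroup or quotient of $G$, then $Q\prec G'$ implies $Q\prec G$.

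\begin{Lemma}\label{order}
(i) There is no infinite sequence of groups with $G_{i+1}\prec G_{i}$ for all $i$.
\newline
(ii) If $G$ is infinite and $L$ is a relatively definable subgroup with trivial core, then $L\prec G$.
\end{Lemma}
\begin{proof}
(i) Given such a sequence, name parameters for all the $G_{i}$. Let $\mathcal P$ consist of the pairs $(a_{0},A)$ with $a_{0}$ generic over $A$ in some $G_{i}$. For such a pair, choose $B\supseteq A$ and $a,x,z$ witnessing $G_{i+1}\prec G_{i}$, with $Baxz\ind_{A}a_{0}$. Then $u=a_{0}a^{-1}$ is generic over $Baxz$. So over $Bu$, $x$ is still generic, $z$ is still nonalgebraic, and they are still independent. Moreover $x,z\in\acl(Bua_{0})$. This contradicts Lemma \ref{descent}, with ``small" meaning ``algebraic".

(ii) Choose $c_{1},\ldots,c_{k}\in G$ with $\bigcap_{i}c_{i}Lc_{i}^{-1}=1$, and $g\in G$ nonalgebraic over all the parameters. The cosets $gc_{i}L$ determine $g$. Passing to the critical index, we get $B$ and $z=gc_{i}$ such that $z\notin\acl(B)$ and $z$ is algebraic over $B$ and the coset $zL$. Let $x$ be generic in $L$ over $Bz$, and put $a=zx$. As $aL=zL$, we have $z,x\in\acl(Ba)$.
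\end{proof}

\begin{Theorem}\label{simple}
Let $S$ be an infinite nonabelian group with no proper nontrivial relatively definable normal subgroup, and let $w$ be the weight of its generic type. Then $S$ is internal to a regular type $r$, its generic type is domination-equivalent to $r^{(w)}$, and $S=C^{2w}$ for every nontrivial conjugacy class $C$. In particular $S$ is simple. Moreover $S$ is definable.
\end{Theorem}
\begin{proof}
By Fact \ref{groups}, a proper normal subgroup lies in a proper relatively definable normal subgroup. So $S$ is irreducible under conjugation, and Theorem \ref{indec} applies. The centralizer of $C$ is normal, and is proper because $Z(S)=1$. Hence some finite tuple $\bar a$ from $C$ has trivial centralizer. A generic $g$ over $\bar a$ lies in $\dcl(\bar a,\bar a^{g})$, so some $a_{j}^{g}$ is large over $\bar a$. All realizations of its type lie in $C$, so $S=C^{2w}$ by Theorem \ref{indec}(ii).

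Among the definable subgroups of $\tilde S$ containing $S$, let $G$ be $\prec$-minimal. Let $L$ be definable with $S\leq L\leq G$, and let $K$ be its core in $G$. If $K\cap S=1$, then by compactness $K\cap L'=1$ for some definable $L'$ with $S\leq L'\leq L$. Then $L'$ has trivial core in $G$, so $L'\prec G$, a contradiction. Hence $S\leq K$. Thus $S$ is the intersection of these cores, and is normal in $G$. So for $1\neq a\in S$ we have $S=(a^{G})^{2w}$, which is a definable set.
\end{proof}

The next lemma packs any number of small elements of $H$ into a single element of $N$.

\begin{Lemma}\label{pack}
Let $N$ be $H$-irreducible, with $H$ acting faithfully, and let $h_{1},\ldots,h_{k}\in H$ be small over $A$. Then there are $B\supseteq A$ and $a\in N$ such that $\bar h\ind_{A}B$ and $\bar h\in\dcl(Ba)$.
\end{Lemma}
\begin{proof}
Let $g_{1},\ldots,g_{k}$ be independent generics of $N$ over $A\bar h$. Put $B=A\bar g$ and $a=g_{1}^{h_{1}}\cdots g_{k}^{h_{k}}$. Suppose $\bar h'$ realizes $\tp(\bar h/Ba)$. The tuple $\bar h\bar h'$ is small over $A$, so the $g_{i}$ are independent generics over $A\bar h\bar h'$. Put $D=A\bar h\bar h'g_{2}\ldots g_{k}$. Comparing the two expressions for $a$ gives $g_{1}^{h_{1}}=g_{1}^{h_{1}'}e$ with $e\in\dcl(D)$. The same equation holds for every generic over $D$. Hence $h_{1}$ and $h_{1}'$ agree on $g(g')^{-1}$ whenever $g$ and $g'$ are both generic over $D$, that is, on all of $N$. So $h_{1}=h_{1}'$. Cancelling the first factor and repeating, we get $\bar h=\bar h'$.
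\end{proof}

In the situation of the lemma, some finite tuple $\bar b$ from $N$ has trivial stabilizer, and $h\in\dcl(\bar b,\bar b^{h})$ for all $h\in H$. So $H$ is internal to $r$, and dimension is defined for $H$, its quotients, and their subgroups.

\begin{Proposition}\label{top}
A nontrivial connected group $G$ has a nontrivial quotient which is abelian or simple.
\end{Proposition}
\begin{proof}
Assume that $G$ has no nontrivial abelian quotient. Then for any nontrivial quotient $Q$, the group $Q/Z(Q)$ is nontrivial and centreless. Indeed if $a$ is in the second centre of $Q$, then $g\mapsto[g,a]$ is a homomorphism to $Z(Q)$, and so is trivial.

By Lemma \ref{order}(i) we may replace $G$ by a nontrivial quotient, and assume that no nontrivial quotient $Q$ of $G$ satisfies $Q\prec G$. This persists on factoring out the centre, so we may also assume $Z(G)=1$. Let $N$ be a minimal nontrivial normal subgroup. It is infinite, as $G$ is connected and centreless. So $N$ is $H$-irreducible, where $H=G/C_{G}(N)$ is nontrivial and acts faithfully.

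\vspace{2mm}
\noindent
{\em Claim.} Every nontrivial quotient $Q=H/K$ has positive dimension.
\newline
{\em Proof.} Suppose $\dim Q=0$. Name all the relevant parameters, and let $h$ be generic in $H$, with $h\in\dcl(\bar x)$ for $\bar x$ from $R$. Let $A$ be the algebraic closure of a basis of $\bar x$ over the coset $hK$. Then $hK$ is generic in $Q$ over $A$, and $h$ is small over $A\cup\{hK\}$. As $hK$ is small, $h$ is small over $A$. Apply Lemma \ref{pack} to two independent realizations $h_{1},h_{2}$ of $\tp(h/A)$. The cosets $h_{1}K$ and $h_{2}K$ are independent generics of $Q$ over $B$, and lie in $\dcl(Ba)$. They are nonalgebraic, as $Q$ is nontrivial and connected. So $Q\prec N$, whence $Q\prec G$. This contradiction proves the claim.

\vspace{2mm}
\noindent
Let $S$ be a nontrivial quotient of $H$ of least dimension. We may assume $Z(S)=1$. If $K$ is a proper relatively definable normal subgroup of $S$, then $\dim S/K=\dim S$, so $\dim K=0$. An element of $S/C_{S}(K)$ is determined by its action on a fixed finite tuple from $K$. So $\dim S/C_{S}(K)=0$, and by the claim $K$ is central. Thus $K=1$, and $S$ is simple by Theorem \ref{simple}.
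\end{proof}

\begin{Theorem}\label{series}
Let $G$ be a group type-definable in a strongly stable theory. Then there are relatively definable subgroups
$$G=G_{0}\trianglerighteq G_{1}\trianglerighteq\cdots\trianglerighteq G_{n}=1$$
such that each $G_{i}/G_{i+1}$ is abelian or simple. If $G$ is definable over a model $M$, the $G_{i}$ can be chosen definable over $M$, with each $G_{i}(M)/G_{i+1}(M)$ abelian or simple.
\end{Theorem}
\begin{proof}
Call a group {\em good} if it has such a series.

\vspace{2mm}
\noindent
{\em Claim.} If $P$ is a good subgroup of a definable group $\tilde G$, there is a definable subgroup $L\geq P$ such that every group between $P$ and $L$ is good.
\newline
{\em Proof.} By Fact \ref{groups}(i) and compactness, we can write the series of $P$ as $P_{i}=P\cap L_{i}$, where $\tilde G=L_{0}\geq\cdots\geq L_{n}=1$ are definable. If $P_{i}/P_{i+1}$ is simple then it is definable, by Theorem \ref{simple} or because it is finite, and so the set $P_{i}L_{i+1}$ is definable. Hence the following conditions on $x,y$ are first order:
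\newline
(1) if $x\in L_{i}$ and $y\in L_{i+1}$, then $y^{x}\in L_{i+1}$;
\newline
(2) if $x,y\in L_{i}$, then $[x,y]\in L_{i+1}$ (for those $i$ with $P_{i}/P_{i+1}$ abelian);
\newline
(3) if $x\in L_{i}$, then $x\in P_{i}L_{i+1}$ (for the other $i$).
\newline
They hold for all $x,y\in P$, so by compactness they hold on some definable subgroup $L\geq P$. For $P\leq P'\leq L$, the groups $P'\cap L_{i}$ form a subnormal series, whose $i$th quotient is abelian or isomorphic to $P_{i}/P_{i+1}$. This proves the claim.

\vspace{2mm}
\noindent
Suppose $G$ is not good. If the intersection of a chain of subgroups is good, then by the claim and compactness so is some member of the chain. So $G$ has a subgroup $P$ which is minimal among those which are not good. Now $P$ has a nontrivial abelian or simple quotient $P/K$: a finite one if $P$ is not connected, and one given by Proposition \ref{top} otherwise. By minimality $K$ is good. Hence so is $P$, a contradiction.

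For the last assertion, note that the following are first order properties of the parameters defining the $G_{i}$: that they form a subnormal series, and that a given quotient is abelian, or is isomorphic to a given finite group, or equals $C^{2w}$ for each of its nontrivial conjugacy classes $C$. So suitable parameters can be found in $M$.
\end{proof}

The free group's failure to be strongly stable is now seen to be a consequence of its abstract normal subgroup structure. In (i) and (ii) below, groups and subgroups are abstract.

\begin{Corollary}\label{cor}
(i) A group with strongly stable theory has no nonabelian free normal subgroup. In particular it is not acylindrically hyperbolic.
\newline
(ii) A group with strongly stable theory which is residually finite, or more generally residually (virtually solvable), is virtually solvable.
\newline
(iii) An infinite type-definable group in $\bar M$ has an infinite relatively definable abelian subgroup.
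\end{Corollary}
\begin{proof}
(i) Let $F$ be such a subgroup, and let $i$ be greatest with $F\cap G_{i}\neq 1$. Then $F\cap G_{i}$ is subnormal in $F$, so is nonabelian free. But it embeds as a normal subgroup in an abelian or simple group, which is absurd. An acylindrically hyperbolic group has a nontrivial free normal subgroup \cite[Theorem 8.1]{DGO}, and this is nonabelian because it is itself acylindrically hyperbolic \cite{Osin}. (That such groups are not superstable is also part of \cite[Theorem 8.1]{DGO}.)

(ii) We show by downward induction that each $G_{i}$ is virtually solvable. Let $V$ be the largest solvable normal subgroup of $G_{i+1}$. It has finite index in $G_{i+1}$ and is normal in $G_{i}$. Finite-by-abelian groups are virtually nilpotent, so we need only rule out that $S=G_{i}/G_{i+1}$ is infinite and simple.

Suppose it is, and let $K$ range over the normal subgroups of $G_{i}$ with virtually solvable quotient. These are closed under finite intersections, have trivial intersection, and all map onto $S$. The normal subgroup $\bigcap_{K}VK$ is solvable, of the same derived length as $V$. So it lies in $G_{i+1}$, and equals $V$. As $G_{i+1}/V$ is finite, some $K_{0}$ satisfies $VK_{0}\cap G_{i+1}=V$. For each $K\leq K_{0}$ the map $VK/V\to S$ is then an isomorphism, so $VK=VK_{0}$. Hence $VK_{0}=V$, a contradiction.

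(iii) We follow Reineke's argument \cite{Reineke}. Let $P$ be a minimal infinite subgroup of $G$. If $P$ is abelian then $Z(C_{G}(P))$ is as required, so suppose not. As $P$ is connected, its finite conjugacy classes are central. Hence $S=P/Z(P)$ satisfies the hypotheses of Theorem \ref{simple}, and its nontrivial elements have finite centralizers. If $a,b\neq 1$ and $g$ is generic over $a,b$, then $a^{g}$ and $b^{g}$ are each interalgebraic with $g$ over $a,b$. By Theorem \ref{indec}(i) both are generic over $a,b$, so $a$ and $b$ are conjugate. Thus all nontrivial elements have the same finite order, which must be prime, and is odd as $S$ is nonabelian. But if $a^{h}=a^{-1}$ then $h^{2}$, and hence $h$, centralizes $a$. So $a^{2}=1$, a contradiction.
\end{proof}

Finally we consider the case of bounded weight. The nilpotent subgroup in the next theorem cannot be omitted, in view of the example in the introduction.

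\begin{Theorem}\label{dp}
Let $G$ be a group of finite dp-rank. Then $G$ has a relatively definable nilpotent normal subgroup $K$ such that $G/K$ has finite $U$-rank. If $G$ is simple, then it has finite Morley rank.
\end{Theorem}
\begin{proof}
Subgroups and quotients of $G$ also have finite dp-rank.

\vspace{2mm}
\noindent
{\em Claim I.} Let $N$ be $H$-irreducible and of finite dp-rank, with $H$ infinite and acting faithfully. Then $r$ can be chosen of $U$-rank $1$. So $H$ has finite $U$-rank.
\newline
{\em Proof.} A small type in $H$ is algebraic. For otherwise Lemma \ref{pack}, applied to a long Morley sequence in it, would contradict finite dp-rank. Let $\bar b$ be a finite tuple from $N$ with trivial stabilizer, and let $h\in H$ be nonalgebraic over $\bar b$. Passing to the critical index among the $b_{j}^{h}$, we find $B\supseteq\bar b$ over which $h$ is nonalgebraic and interalgebraic with some $x=b_{j}^{h}$. So $\tp(x/B)$ is large and all its small extensions are algebraic. By Proposition \ref{regular}(iii) we can choose $r$ extending $\tp(x/B)$. This proves Claim I.

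\vspace{2mm}
\noindent
Let $D$ be the intersection of the relatively definable normal subgroups $K$ for which $G/K$ has finite $U$-rank. This family is closed under finite intersections, so by compactness it is enough to show that $D$ is nilpotent. Suppose not. The terms $Z_{n}$ of the upper central series of $D$ are relatively definable in $D$ and normal in $G$. By Zorn's lemma and compactness, there is $E\leq D$ which is minimal among the normal subgroups of $G$ contained in no $Z_{n}$. Put $E_{n}=E\cap Z_{n}$.

Let $N$ be a minimal nontrivial $G$-invariant subgroup of $E/E_{n}$. The group $G/C_{G}(N)$ is finite, or else has finite $U$-rank by Claim I. So $D$ centralizes $N$, and therefore $E_{n+1}\neq E_{n}$. By minimality, $E$ is the hull of $\bigcup_{n}E_{n}$. It follows that $C_{n}=C_{D}(E/E_{n})$ is the centralizer in $D$ of finitely many cosets $bE_{n}$ with $b\in\bigcup_{m}E_{m}$.

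\vspace{2mm}
\noindent
{\em Claim II.} $D/C_{0}$ is infinite, and $C_{n}=C_{0}$ for all $n$.
\newline
{\em Proof.} Put $C=C_{G}(E)$. If $D/C_{0}$ were finite, $DC$ would be relatively definable, and so would contain one of the groups $K$ above. Then $G/DC$, and hence $G/C$, would have finite $U$-rank. This gives $D\leq C$ and $E\leq Z_{1}$, which is false.

As $C_{0}$ is the centralizer of a subset of some $Z_{m}$, the group $D/C_{0}$ is nilpotent. So if $C_{n}\neq C_{0}$, there is $h\in C_{n}\setminus C_{0}$ which is central modulo $C_{0}$. Consider the subgroups $F_{j}=\{b\in E:b^{h}\in bZ_{j}\}$, so that $F_{n}=E$. For $j\geq 1$, $b\in F_{j}$ and $d\in D$, we have $[b,d]^{h}=[b^{h},d]\in[b,d]Z_{j-1}$. Thus $[F_{j},D]\leq F_{j-1}$, and $h$ centralizes the abstract group $[E,D,\ldots,D]$, where $D$ occurs $n$ times. This group is normal in $G$ and lies in no $Z_{m}$, so its hull is $E$. Hence $h\in C_{0}$, a contradiction which proves Claim II.

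\vspace{2mm}
\noindent
Fix $n$. By Claim II there are $m>n$ and $b_{1},\ldots,b_{l}\in E_{m}$ such that, for $h\in D$, the cosets $b_{j}^{h}E_{n}$ determine $hC_{0}$. Choose $hC_{0}$ nonalgebraic over all the parameters, and pass to the critical index. We get $B$ and $v=b_{j}^{h}$ such that $hC_{0}$ is algebraic over $B\cup\{vE_{n}\}$ but not over $B$. Also $v$ is definable over $B\cup\{hC_{0}\}$. So
$$v\in E_{m},\qquad v\notin\acl(B),\qquad v\in\acl(B\cup\{vE_{n}\}).$$
Repeating this and taking nonforking extensions, we obtain for any $k$ numbers $n_{0}<\cdots<n_{k}$, a set $B$, and $B$-independent nonalgebraic $v_{i}\in E_{n_{i}}$ $(1\leq i\leq k)$, with $v_{i}$ algebraic over $B\cup\{v_{i}E_{n_{i-1}}\}$. Put $a=v_{k}\cdots v_{1}$. Then $aE_{n_{k-1}}=v_{k}E_{n_{k-1}}$, so $v_{k}\in\acl(Ba)$. Cancelling $v_{k}$ and continuing, we find that all the $v_{i}$ are in $\acl(Ba)$. For large $k$ this contradicts finite dp-rank. So $D$ is nilpotent.

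Now suppose $G$ is infinite and simple. Then it is definable and of finite $U$-rank. Passing to the structure induced on $G$, we may assume that $T$ is superstable. By Claim I, with $N=H=G$, the group $G$ is internal to a stationary type $r$ of $U$-rank $1$. Buechler's dichotomy (\cite{Buechler}, see \cite[Chapter 2]{Pillay-book}) says that in a superstable theory such a type is locally modular or has Morley rank $1$. In the first case $G$ would be one-based, and so abelian-by-finite by \cite{HrP}. So $r$ has Morley rank $1$, and $G$ has finite Morley rank.
\end{proof}

\begin{Remark}
Theorem \ref{indec} applies to the additive group of an infinite field, acted on by the multiplicative group. So a strongly stable field, with any additional structure, has semiregular generic type. As noted in the introduction to \cite{KP}, such a field is algebraically closed, so we recover the theorem of \cite{JY}. Also, if the generic type has weight $1$ then its forking extensions have dimension $0$, and it is regular. Hence the field asked for in \cite[Problem 2.6]{KP} cannot be strongly stable.
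\end{Remark}

\begin{Remark}
We have used finiteness of weight for all types, not just generic ones. For Theorem \ref{indec} a hypothesis on the generic type alone is not enough: in a separably closed field of infinite degree of imperfection, that type has weight $1$ and is orthogonal to all regular types (see \cite{KP}). Must a nonabelian, definably simple, stable group be simple as soon as its generic type has finite weight?
\end{Remark}

\begin{thebibliography}{99}

\bibitem{Adler} H. Adler, Strong theories, burden, and weight, preprint, 2007.

\bibitem{Baudisch} A. Baudisch, On superstable groups, J. London Math. Soc. (2) 42 (1990), 452--464.

\bibitem{BL} Ch. Berline and D. Lascar, Superstable groups, Ann. Pure Appl. Logic 30 (1986), 1--43.

\bibitem{Buechler} S. Buechler, The geometry of weakly minimal types, J. Symbolic Logic 50 (1985), 1044--1053.

\bibitem{DGO} F. Dahmani, V. Guirardel and D. Osin, Hyperbolically embedded subgroups and rotating families in groups acting on hyperbolic spaces, Mem. Amer. Math. Soc. 245 (2017).

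\bibitem{HP} Y. Halevi and D. Palac\'{\i}n, The dp-rank of abelian groups, J. Symbolic Logic 84 (2019), 957--986.

\bibitem{Hrushovski} E. Hrushovski, Unidimensional theories are superstable, Ann. Pure Appl. Logic 50 (1990), 117--138.

\bibitem{HrP} E. Hrushovski and A. Pillay, Weakly normal groups, in {\em Logic Colloquium '85}, North-Holland, 1987, 233--244.

\bibitem{Hyttinen} T. Hyttinen, Remarks on structure theorems for $\omega_{1}$-saturated models, Notre Dame J. Formal Logic 36 (1995), 269--278.

\bibitem{JY} W. Johnson and J. Ye, Strongly stable fields, arXiv:2610.41430, 2026.

\bibitem{KP} K. Krupi\'nski and A. Pillay, On stable fields and weight, J. Inst. Math. Jussieu 10 (2011), 349--358. Numbering as in arXiv:0909.5623.

\bibitem{Osin} D. Osin, Acylindrically hyperbolic groups, Trans. Amer. Math. Soc. 368 (2016), 851--888.

\bibitem{PS} D. Palac\'{\i}n and S. Shelah, On the class of flat stable theories, Ann. Pure Appl. Logic 169 (2018), arXiv:1801.01438.

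\bibitem{Pillay-book} A. Pillay, {\em Geometric Stability Theory}, Oxford University Press, 1996.

\bibitem{Pillay-weight} A. Pillay, On genericity and weight in the free group, Proc. Amer. Math. Soc. 137 (2009), arXiv:0812.1692.

\bibitem{Poizat} B. Poizat, {\em Stable Groups}, American Mathematical Society, 2001.

\bibitem{Reineke} J. Reineke, Minimale Gruppen, Z. Math. Logik Grundlagen Math. 21 (1975), 357--359.

\bibitem{Shelah} S. Shelah, Strongly dependent theories, Israel J. Math. 204 (2014), 1--83.

\end{thebibliography}

\end{document}
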